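# The general finite-energy solution of the multi-component semi-discrete coupled dispersionless system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-component semi-discrete coupled dispersionless (sdCD) system is solved for arbitrary initial data of finite energy. The solution is a limit of explicit iterated Darboux transformations and exists for all time. It is unique for all such data precisely when the edge lengths of the lattice satisfy a Müntz condition. On a uniform lattice, a nonlinear Laguerre transform with an exact Parseval identity turns the flow on fold-free states into translation in $L^2(\mathbb R;\mathbb C^N)$. A sharp criterion is given for multi-solitons with prescribed parameters to approximate every such solution on a quadrant. The continuum limit is proved for all finite-energy data.

*PACS: 02.30.Ik, 05.45.Yv*

*Keywords: discrete integrable systems, Darboux transformation, Cauchy problem, solitons*

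## 1. Introduction

Darboux transformations give integrable lattice equations a large supply of exact solutions. A finite number of them, however, introduces only finitely many parameters. To use a lattice as a model or as a numerical scheme, one also needs to know that general data determine a solution, how this solution is related to the solitons, and whether it converges when the lattice is refined.

The coupled dispersionless (CD) system goes back to Konno and Oono [1] and was generalized in [2]. Its $N$-component complex form is

$$\partial_x\partial_t q+\partial_x|r|^2=0,\qquad \partial_x\partial_t r=2(\partial_xq)\,r, \tag{1.1}$$

with $q$ real and $r=(r^{(1)},\dots,r^{(N)})\in\mathbb C^N$. A hodograph transformation links it to the multi-component short pulse equation [3, 4]. For real scalar $r$ it is the sine-Gordon equation in light-cone coordinates. In that case global well-posedness for small data was proved in [5], and quarter-plane problems were studied by a Riemann–Hilbert method in [6].

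Riaz and Hassan [7] gave a $2^N\times2^N$ Lax pair for the semi-discretization

$$\frac{d}{dt}(q_{n+1}-q_n)=|r_n|^2-|r_{n+1}|^2,\qquad \frac{d}{dt}(r_{n+1}-r_n)=(q_{n+1}-q_n)(r_{n+1}+r_n). \tag{1.2}$$

They applied a Darboux transformation (DT), computed solitons for $N=1,2$, and took the continuum limit of the one-soliton solutions. Pfaffian solitons of the corresponding semi-discrete short pulse equation, with any number of components, are due to Feng, Maruno and Ohta [8]. Breathers and rogue waves for $N=1$ appear in [9]. More recent work treats boundary conditions for moving mesh schemes [10] and a full discretization [4]. These papers concern special solutions and numerical tests. To our knowledge, the Cauchy problem for (1.2) on the infinite lattice has not been solved.

Here we solve it for every $N$. Regard $(q_n,r_n)$ as the vertices of a polygon. Its edge lengths $\rho_n$ are constant in time, and we define its energy by

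$$E=\sum_{n\in\mathbb Z}\bigl(\rho_n-(q_{n+1}-q_n)\bigr). \tag{1.3}$$

We assume only $E<\infty$, with no smallness or spectral hypothesis. The results are as follows.

1. A global solution exists, and it is unique for all data if and only if
$$\sum_{n\ge0}\frac{\rho_n}{1+\rho_n^2}=\sum_{n<0}\frac{\rho_n}{1+\rho_n^2}=\infty. \tag{1.4}$$
2. For $\rho_n\equiv\varrho$, the single function $r_0(\cdot)$ is a global coordinate on the polygons that never retrace an edge. It ranges over an explicit open dense subset of $L^2(\mathbb R;\mathbb C^N)$, it satisfies $E=\int|r_0|^2dt$, and the flow translates it.
3. The $K$-soliton solutions with prescribed positive parameters $\kappa_1,\dots,\kappa_K$ approximate all these solutions on a quadrant if and only if $\sum\kappa_j/(1+\kappa_j^2)=\infty$.
4. As the mesh tends to zero, the lattice solutions converge in the energy norm to the unique finite-energy solution of (1.1).

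Several tools are borrowed. Reading a lattice as a chain of Bäcklund transformations goes back to [11]. Our Lax matrix and the map (3.5) are, up to notation, the Darboux matrix and Yang–Baxter map of Mikhailov, Papamikos and Wang [12]. The proof of (J4) below adapts Bennewitz's argument [13]; related uniqueness theorems for Dirac systems are in [14]. The expansion in section 4.2 is an analogue of the Schur algorithm and of layer stripping [15]. Limits of multi-solitons were used for the KdV equation by Marchenko [16].

Section 2 introduces the Lax pair and its Jost solution. Section 3 develops the DT. Section 4 derives the four results, each of which is stated as a theorem at the end of its derivation. Section 5 contains concluding remarks.

## 2. Lax pair representation

Identify $\mathbb C^N$ with $\mathbb R^d$, $d=2N$. All arguments below hold for any $d\ge1$. In $\mathbb R^{1+d}=\mathbb Re\oplus\mathbb R^d$, with $e$ a unit vector, put $X_n=q_ne+r_n$ and $v_n=X_{n+1}-X_n$. Write $v^0=v\cdot e$ and define

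$$\Omega(u)v=v^0u-(u\cdot v)e .$$

The operator $\Omega(u)$ is skew-symmetric, and $\Omega(e)=0$. The system (1.2) becomes

$$\dot v_n=\Omega(r_n+r_{n+1})\,v_n. \tag{2.1}$$

Hence $\rho_n=|v_n|$ is constant. Edges of length zero can be deleted, so we assume $\rho_n>0$. Write $v_n=\rho_ns_n$ and $s_n=z_ne+w_n$ with $w_n\in\mathbb R^d$. Then

$$\frac{d}{dt}\,\rho_n(1-z_n)=|r_{n+1}|^2-|r_n|^2 . \tag{2.2}$$

The system is invariant under the reflection

$$X_n(t)\mapsto -X_{-n}(-t). \tag{2.3}$$

Adding one function of $t$ to all the $q_n$ has no effect on (2.1), and we identify solutions that differ in this way.

Introduce the $(d+2)\times(d+2)$ matrices

$$\Gamma(v)=\begin{pmatrix}0&v^T\\ v&0\end{pmatrix},\qquad H=\Gamma(e),\qquad \eta=\operatorname{diag}(-1,1,\dots,1),$$

and extend $\Omega$ by a zero first row and column. We use the Lax pair

$$\Psi_{n+1}=\mathcal L(v_n)\Psi_n,\qquad \mathcal L(v)=(\kappa-\Gamma(v))(\kappa+\Gamma(v))^{-1}, \tag{2.4}$$

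$$\dot\Psi_n=\mathcal M(r_n)\Psi_n,\qquad \mathcal M(r)=-\kappa H+2\Omega(r). \tag{2.5}$$

The spectral parameter $\kappa$ corresponds to $i\lambda$ in [7]. Direct multiplication gives

$$[\Gamma(v),H]=\Omega(v),\qquad [\Omega(u),\Gamma(v)]=\Gamma(\Omega(u)v),\qquad \Gamma(v)\Omega(u)\Gamma(v)=0. \tag{2.6}$$

Set $\Gamma=\Gamma(v_n)$ and $A=-\kappa H+\Omega(r_n+r_{n+1})$, so that $\mathcal M_{n+1}=A+\Omega(v_n)$ and $\mathcal M_n=A-\Omega(v_n)$. Then

$$\begin{aligned}(\kappa+\Gamma)\bigl(\dot{\mathcal L}_n+\mathcal L_n\mathcal M_n-\mathcal M_{n+1}\mathcal L_n\bigr)(\kappa+\Gamma)&=-2\kappa\dot\Gamma-2\kappa[\Gamma,A]-2\kappa^2\Omega(v_n)\\&=-2\kappa\,\Gamma\bigl(\dot v_n-\Omega(r_n+r_{n+1})v_n\bigr).\end{aligned}$$

So the zero-curvature condition is (2.1).

Both (2.4) and (2.5) preserve the bilinear form $\langle\psi,\phi\rangle=\psi^T\eta\phi$. For $|s|=1$, the matrix $\mathcal L(\rho s)$ multiplies $(1,\pm s)$ by $\beta_\rho^{\pm1}$, where

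$$\beta_\rho=\frac{\kappa-\rho}{\kappa+\rho},$$

and it is the identity on the orthogonal complement of these two vectors.

Our analysis rests on the time equation

$$\dot\psi=\mathcal M(f)\psi,\qquad f\in L^2(\mathbb R_+;\mathbb R^d). \tag{2.7}$$

Put $\nu_\pm=(1,\pm e)$. We need four properties.

**(J1)** For $\operatorname{Re}\kappa>0$, equation (2.7) has exactly one solution $e^{-\kappa t}J^f(t,\kappa)$ with $J^f\to\nu_+$ as $t\to\infty$. The vector $J^f$ is analytic in $\kappa$ and real for real $\kappa$. It satisfies $\langle J^f,J^f\rangle=0$ and $|J^f|\le\sqrt2$.

**(J2)** As $\kappa\to+\infty$, $J^f\to\nu_+$ uniformly for $t\ge0$ and $\|f\|_2\le C$. For $\kappa>8C^2$, $J^f$ depends continuously on $f$ in this ball.

**(J3)** For $\kappa>0$, every real solution of (2.7) that tends to $0$ as $t\to\infty$ is a multiple of $e^{-\kappa t}J^f$.

**(J4)** If $\langle J^f(0,\kappa),J^g(0,\kappa)\rangle=0$ for all large real $\kappa$, then $f=g$.

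To prove them, write $J=a\nu_++c\nu_-+(0,2b)$ with $b\in\mathbb C^d$. Equation (2.7) reads

$$\dot a=-2f\cdot b,\qquad \dot b=\kappa b+(a-c)f,\qquad \dot c=2\kappa c+2f\cdot b.$$

With $\zeta=a-c$, we solve it in the form

$$b=-\int_t^\infty e^{-\kappa(\tau-t)}\zeta f\,d\tau,\qquad a=1+2\int_t^\infty f\cdot b\,d\tau,\qquad c=-2\int_t^\infty e^{-2\kappa(\tau-t)}f\cdot b\,d\tau .$$

With norms taken on $(T,\infty)$,

$$\|b\|_2\le\frac{\|\zeta\|_\infty\|f\|_2}{\operatorname{Re}\kappa},\qquad \|b\|_\infty\le\frac{\|\zeta\|_\infty\|f\|_2}{\sqrt{2\operatorname{Re}\kappa}} .$$

The affine map $\zeta\mapsto a-c$ therefore has Lipschitz constant at most $4\|f\|_2^2/\operatorname{Re}\kappa$ on $L^\infty(T,\infty)$. It is a contraction for large $T$, locally uniformly in $\kappa$, and for $T=0$ when $\kappa$ is large. Continuing its fixed point to $[0,T]$ by the differential equation gives existence, analyticity, reality and (J2).

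Since $\frac d{dt}|J|^2=2\operatorname{Re}\kappa\,J^\dagger(I-H)J\ge0$, the norm of any solution $J$ is bounded by its limit at infinity. This gives uniqueness and $|J^f|\le\sqrt2$. The pairing of two solutions of (2.7) is constant, so decaying solutions are null and mutually orthogonal. Orthogonal real null vectors are parallel. This completes (J1) and proves (J3).

In (J4) the hypothesis means that $J^g(0,\kappa)=\gamma(\kappa)J^f(0,\kappa)$, and $\gamma\to1$ by (J2). Let $\Phi^f$ be the fundamental matrix of (2.7) with $\Phi^f(0)=I$. It is entire in $\kappa$, and $\|(\Phi^f)^{\pm1}\|\le e^{|\operatorname{Re}\kappa|t}$. For fixed $t$, the matrix $P=\Phi^f(\Phi^g)^{-1}$ is thus of exponential type and bounded on the imaginary axis.

As $\kappa\to+\infty$, both vectors

$$u=e^{-\kappa t}\Phi^g\nu_-+J^g(t,\kappa),\qquad Pu=e^{-\kappa t}\Phi^f\nu_-+\gamma J^f(t,\kappa)$$

remain bounded, while $\langle u,u\rangle=2\langle\nu_-,J^g(0,\kappa)\rangle\to-4$. Hence the boosts $B_1,B_2$ taking the first coordinate axis to the lines of $u$ and $Pu$ are bounded, as are their inverses. The real Lorentz matrix $B_2^{-1}PB_1$ preserves that axis and is therefore orthogonal. So $P$ is bounded on the positive real axis. It is also bounded on the negative one, because $P(-\kappa)=\eta P(\kappa)\eta$.

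By the Phragmén–Lindelöf theorem in each quadrant and Liouville's theorem, $P$ does not depend on $\kappa$. The identity $\dot P=\mathcal M(f)P-P\mathcal M(g)$ then splits into

$$[H,P]=0,\qquad \dot P=2\Omega(f)P-2P\Omega(g).$$

With respect to $\operatorname{ran}H\oplus\ker H$, the matrix $P$ is block diagonal and $\Omega$ is block off-diagonal. So $\dot P=0$, $P=I$ and $f=g$.

## 3. Darboux transformation

Given $r_n=f$, equation (2.1) for the edge $\rho s$ leaving this vertex is the *edge equation*

$$\dot s=2\Omega(f)s+\rho(zs-e),\qquad s=ze+w,\quad |s|=1. \tag{3.1}$$

Its solutions are the directions of the real null solutions $\psi=\alpha\,(1,s)$ of (2.7) at $\kappa=\rho$, where $\dot\alpha=-\rho z\alpha$. In particular they are global and are determined by their initial values.

By the zero-curvature condition, $\mathcal L(\rho s)$ is a Darboux matrix for (2.7). It changes the potential into

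$$f^{[1]}=f+\rho w .$$

The step is reversible, since $-s$ solves (3.1) with potential $f^{[1]}$. We use three further facts.

**(D1)** If $f\in L^2(\mathbb R_+)$, every solution of (3.1) has $w\in L^2(\mathbb R_+)$ and tends to $\epsilon e$ as $t\to\infty$, with $\epsilon=\pm1$. Exactly one solution has $\epsilon=1$, namely the direction of $J^f(t,\rho)$.

Indeed, $\dot z=-2f\cdot w-\rho|w|^2\le\frac2\rho|f|^2-\frac\rho2|w|^2$. Since $z$ is bounded, $w\in L^2$. Then $\dot z\in L^1$ and $1-z^2\in L^1$, so $z\to\pm1$. Two solutions satisfy

$$\frac d{dt}|s-s'|^2=\rho(z+z')|s-s'|^2,$$

so distinct solutions cannot both tend to $e$. Replacing $(s(t),f(t))$ by $(-s(-t),-f(-t))$ gives the mirror statement: for $f\in L^2(\mathbb R_-)$, exactly one solution tends to $-e$ as $t\to-\infty$, and all others tend to $e$.

**(D2)** The Jost solution transforms by

$$\mathcal L(\rho s)J^f=\beta_\rho^{\,\epsilon}\,J^{f^{[1]}},\qquad\kappa\ne\rho. \tag{3.2}$$

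Both sides solve the same equation and have the same limit as $t\to\infty$, so this follows from (J1).

**(D3)** Suppose that unit vectors satisfy $\dot s^k=\Omega(R^k)s^k$, that $s^k(0)$ converges, and that $R^k\rightharpoonup R$ weakly in $L^2_{\rm loc}$. Then $s^k$ converges locally uniformly to the corresponding solution of $\dot s=\Omega(R)s$.

The sequence is bounded in $H^1_{\rm loc}$, so it has locally uniform limit points. Each of them solves the limiting linear equation, whose solution is unique. Consequently, any sequence of solutions of (2.1) with fixed $\rho_n$, and with each $r_n$ bounded in $L^2$, has a subsequence converging to a solution. The convergence is weak for $r_n$ and locally uniform for $s_n$.

We now iterate. Given $s_0(0),\dots,s_{K-1}(0)$, put $r_K\equiv0$ and apply $K$ reverse steps. Start from $\Phi_K=e^{-\kappa tH}$ and, for $n=K-1,\dots,0$, set

$$\begin{gathered}(1,-s_n(t))\ \parallel\ \Phi_{n+1}(t,\rho_n)\,(1,-s_n(0)),\qquad r_n=r_{n+1}-\rho_nw_n,\\ \Phi_n(t,\kappa)=\mathcal L(v_n(t))^{-1}\,\Phi_{n+1}(t,\kappa)\,\mathcal L(v_n(0)).\end{gathered} \tag{3.3}$$

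Here $\Phi_n=\Phi^{r_n}$, so its apparent poles in $\kappa$ are removable. This $K$-fold DT gives a solution $(s_n^{[K]},r_n^{[K]})$ of (2.1) for $0\le n<K$. It is smooth, and it is rational in $t$ and the $e^{\rho_nt}$. By (2.2),

$$\sum_{n=m}^{K-1}\rho_n\bigl(1-z_n^{[K]}(t)\bigr)+\int_0^t|r_m^{[K]}|^2d\tau=\sum_{n=m}^{K-1}\rho_n\bigl(1-z_n(0)\bigr). \tag{3.4}$$

A Darboux step at one site also extends to the whole lattice. Let $X_n$ solve (2.1), and let $\mu>0$ differ from all the $\rho_n$. Take any solution $\sigma$ of (3.1) with $(f,\rho)=(r_0,\mu)$. Moving away from $n=0$, define

$$\widetilde X_0=X_0+\mu\sigma,\qquad \widetilde X_{n\pm1}=X_n+\frac{|X_{n\pm1}-X_n|^2-\mu^2}{|X_{n\pm1}-\widetilde X_n|^2}\,(X_{n\pm1}-\widetilde X_n). \tag{3.5}$$

We check by induction that $\widetilde X_n$ solves (2.1) with the same edge lengths, and that $(\widetilde X_n-X_n)/\mu$ solves (3.1) with $(f,\rho)=(r_n,\mu)$. Put

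$$v=X_{n\pm1}-X_n,\quad \xi=\widetilde X_n-X_n,\quad p=v-\xi,\quad \delta=|v|^2-\mu^2,\quad u=\frac{\delta\,p}{|p|^2}.$$

Here $p\neq0$ because $|v|\ne|\xi|$. From $2v\cdot p=|p|^2+\delta$ we get $|u-v|=\mu$ and $|u-\xi|=|v|$.

With $D=\frac d{dt}-2\Omega(r_n)$, the induction hypothesis says that $Dv=v^0v-|v|^2e$ and $D\xi=\xi^0\xi-\mu^2e$. Therefore

$$Dp=v^0p+p^0v-p^0p-\delta e,\qquad \frac d{dt}|p|^2=(2v^0-p^0-u^0)|p|^2,$$

$$Du=u^0u-|u|^2e+u^0v-v^0u .$$

It follows that $D(u-v)=\Omega(u+v)(u-v)$. Since $u\parallel v-\xi$, the same holds with $\xi$ in place of $v$. These are the equations for the edges joining $\widetilde X_{n\pm1}$ to $X_{n\pm1}$ and to $\widetilde X_n$. Thus (3.5) is a nonsingular DT of the $N$-component system.

## 4. Finite-energy and soliton solutions

By a solution on a time interval we mean functions $r_n\in L^2_{\rm loc}$ and locally absolutely continuous $v_n$ that satisfy (2.1) almost everywhere. Put

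$$E_m(t)=\sum_{n\ge m}\rho_n(1-z_n(t))=\frac12\sum_{n\ge m}\rho_n|s_n(t)-e|^2,\qquad E=E_{-\infty}.$$

A solution has *finite energy* if $E(t)<\infty$ for every $t$. On the half-lattice $n\ge m$ we require $E_m(t)<\infty$ instead. States $s=(s_n)$ are compared in the energy distance $(\sum\rho_n|s_n-s_n'|^2)^{1/2}$.

The initial data are the edges $v_n(0)$, the quantities differentiated in (1.2). No boundary condition is imposed on $r_n$.

### 4.1 The Cauchy problem

*Existence on a half-lattice.* Let $E_0(0)<\infty$. By (3.4) and (D3), a subsequence of the solutions (3.3) converges to a solution for $n\ge0$, $t\ge0$. Lower semicontinuity gives

$$E_m(t)+\int_0^t|r_m|^2d\tau\le E_m(0). \tag{4.1}$$

*Uniqueness on a half-lattice.* Assume that the first series in (1.4) diverges. Take two finite-energy solutions on $[0,T]$ with the same data, and continue each beyond $T$ by the solution just constructed. Then $r_n,r_n'\in L^2(\mathbb R_+)$, and both energies are at most some $C$ for $t\ge T$.

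Let $\epsilon_n,\epsilon_n'$ be the signs in (D1), and let $Z$ be the set of $n$ for which at least one of them is $-1$. Fatou's lemma gives $\sum_{n\in Z}\rho_n\le C$.

Fix $\kappa>2C$ different from all the $\rho_n$, and put $W_n=\langle J^{r_n}(0,\kappa),J^{r_n'}(0,\kappa)\rangle$. At $t=0$ the two solutions have the same Lax matrices, so (3.2) and (J1) yield

$$W_0=W_K\prod_{n<K}\beta_{\rho_n}^{\,\epsilon_n+\epsilon_n'},\qquad |W_K|\le2 .$$

The product over $Z$ stays bounded as $K\to\infty$. The product over the remaining $n$ tends to zero, because

$$\sum_{n\notin Z}(1-\beta_{\rho_n}^2)=\sum_{n\notin Z}\frac{4\kappa\rho_n}{(\kappa+\rho_n)^2}=\infty .$$

Thus $W_0=0$, and by continuity this holds for all $\kappa>2C$. By (J4), $r_0=r_0'$. The edge equation then gives $s_0=s_0'$, hence $r_1=r_1'$, and so on.

*The whole lattice.* The same construction, with (3.3) continued to all $n<K$, gives a solution for $n\in\mathbb Z$, $t\ge0$ that satisfies (4.1). The reflection (2.3) gives one for $t\le0$. Under (1.4), uniqueness on every half-lattice and its mirror image show that the resulting global solution is unique.

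By (4.1) and its reflection, $E(t)\le E(0)$ for all $t$. Restarting at time $t$ gives the opposite inequality, so $E$ is conserved.

The difference between the two sides of (4.1) is independent of $m$, by (2.2). It is at most $E_m(0)-E_m(t)$, which tends to $0$ as $m\to-\infty$. Hence

$$E_m(t_1)-E_m(t_2)=\int_{t_1}^{t_2}|r_m|^2dt,\qquad \|r_m\|_{L^2(\mathbb R)}^2\le E. \tag{4.2}$$

By uniqueness, the whole sequence (3.3) converges for $t\ge0$. Moreover, (3.4), Fatou's lemma and (4.2) give $\limsup_K\int_0^t|r_m^{[K]}|^2\le\int_0^t|r_m|^2$. So $r_m^{[K]}\to r_m$ strongly in $L^2(0,t)$.

*Continuity.* Let $s^k(0)\to s(0)$ in the energy distance, and let $t_k\to t$. By (D3) and uniqueness, $s_n^k(t_k)\to s_n(t)$ for each $n$. The norms of $s^k(t_k)-e$ converge to that of $s(t)-e$ because energy is conserved. Hence the convergence holds in the energy distance. By (4.2), also $r_n^k\to r_n$ in $L^2_{\rm loc}$.

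*Sharpness.* Suppose that the first series in (1.4) converges; the other case follows by reflection. Fix $g\ne0$ in $L^2(\mathbb R_+)$. Put $r_K=g$ and solve (2.1) for $n<K$ with $s_n(0)=e$. By (2.2), the energy and the squared $L^2$ norms of the $r_n$ are at most $\|g\|_2^2$. A subsequence therefore converges to a finite-energy solution with vacuum data. We show that this solution has $r_0\ne0$.

Choose $\kappa$, different from all the $\rho_n$, so large that the direction of $J^f$ stays in $\{z\ge1/2\}$ whenever $\|f\|_2\le\|g\|_2$. By (J4), we can also arrange that the direction of $J^g(0,\kappa)$ is not $e$.

The stereographic coordinate $w/(1+z)$ of the direction of $J$ equals $b/a$. At $t=0$, passing from site $K$ to site $0$ multiplies it by $\prod_{0\le n<K}\beta_{\rho_n}$, by (3.2). The modulus of this product stays away from zero.

By (D3), the limit potential $r_0$ thus admits a solution of (3.1) with $\rho=\kappa$ that stays in $\{z\ge1/2\}$ and does not start at $e$. By (D1), this is impossible for $r_0=0$.

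We have established the following.

**Theorem 1.** *For every $N$ and all initial data of finite energy, the system (1.2) has a finite-energy solution for $t\in\mathbb R$. Under (1.4) it is unique, conserves $E$, satisfies (4.2), and depends continuously on the data and on time in the energy distance. For $t\ge0$ it is then the limit of the $K$-fold DTs (3.3). If (1.4) fails, uniqueness fails already for the data $s_n(0)\equiv e$.*

### 4.2 The general solution

Assume that the first series in (1.4) diverges, and let $f\in L^2(\mathbb R_+)$. Put $r_0=f$. Let $s_n$ be the unique solution of (3.1), with potential $r_n$ and $\rho=\rho_n$, that tends to $e$, and put $r_{n+1}=r_n+\rho_nw_n$. We call this the *Darboux chain* of $f$ and write

$$\mathcal Df=(s_n(0))_{n\ge0}.$$

Integrating (2.2) over $(t,\infty)$ gives

$$\sum_{n<K}\rho_n(1-z_n(t))+\int_t^\infty|r_K|^2d\tau=\int_t^\infty|f|^2d\tau.$$

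So $E_0(t)\le\int_t^\infty|f|^2$, and the chain has finite energy. By uniqueness it is the solution of section 4.1, and (4.1) gives $\|f\|_2^2\le E_0(0)$. We obtain the Parseval identity

$$\int_0^\infty|f|^2dt=\frac12\sum_{n\ge0}\rho_n\,|(\mathcal Df)_n-e|^2. \tag{4.3}$$

Uniqueness also shows that $\mathcal D$ is injective. The potentials $r_0^{[K]}$ built from $\mathcal Df$ by (3.3) converge weakly to $f$, and their norms are at most $\|f\|_2$ by (3.4). This gives the inversion formula

$$f=\lim_{K\to\infty}r_0^{[K]}\quad\text{in }L^2(\mathbb R_+). \tag{4.4}$$

*The map $\mathcal D$ is a homeomorphism onto its range.* Let $f^k\to f$. Any limit point of the chains, in the sense of (D3), has $r_0=f$ and $E_0(t)\le\int_t^\infty|f|^2$. All its edge directions therefore tend to $e$, so it is the chain of $f$. Thus $\mathcal Df^k\to\mathcal Df$ componentwise, and by (4.3) in the energy distance. Conversely, if $\mathcal Df^k\to\mathcal Df$, then (D3) and uniqueness give $f^k\rightharpoonup f$, and (4.3) makes the convergence strong.

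*The range.* Now let $\rho_n\equiv\varrho$, as for the solitons of [7]. To first order in $f$, the chain gives $w_n(0)=-2\int_0^\infty e^{-\varrho t}L_n(2\varrho t)f(t)\,dt$, where $L_n$ are the Laguerre polynomials. In this sense $\mathcal D$ is a nonlinear Laguerre transform.

Say that a state has a *fold* at $n$ if $s_{n+1}=-s_n$. Both $-s_n$ and $s_{n+1}$ solve (3.1) with $(f,\rho)=(r_{n+1},\varrho)$. Hence a fold is present either at all times or at none. In a Darboux chain all $s_n$ tend to $e$, so $\mathcal Df$ has no folds.

Conversely, take finite-energy data on $n\ge0$ without folds, and consider their solution. Since $E_0(t)$ is bounded, only finitely many $\epsilon_n$ equal $-1$. If $n$ were the largest such index, both $-s_n$ and $s_{n+1}$ would tend to $e$. By (D1) they would coincide, which is a fold. So the solution is the Darboux chain of its own $r_0$. The range of $\mathcal D$ therefore consists exactly of the finite-energy sequences without folds.

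*Joining the two halves.* By uniqueness, $r_0(t)$ for $t>0$ depends only on the data with $n\ge0$. For $t<0$ it depends only on those with $n<0$. Using (2.3), we see that

$$\mathcal T:\ s(0)\mapsto f=r_0(\cdot)$$

is a homeomorphism from the finite-energy states with no fold at any $n\ne-1$ onto all of $L^2(\mathbb R)$.

For such a state, $-s_{-1}$ is the unique solution of (3.1) that tends to $-e$ as $t\to-\infty$. So there is a fold at $-1$ exactly when $s_0\to-e$ as $t\to-\infty$. Since $\dot\alpha=-\varrho z_0\alpha$, this says that the Jost solution $\alpha\,(1,s_0)$ also decays at $-\infty$. In view of (J3), the states without any fold correspond to

$$\mathcal G=\{f\in L^2(\mathbb R;\mathbb C^N):\ \text{(2.7) at }\kappa=\varrho\text{ has no nonzero solution tending to }0\text{ as }t\to\pm\infty\}.$$

A finite-energy state has $s_n\to e$ as $|n|\to\infty$, so it has finitely many folds. These can be removed by a small perturbation, and a state without folds has $\inf_n|s_n+s_{n+1}|>0$. The states without folds thus form an open dense set. Consequently $\mathcal G$ is open and dense in $L^2$.

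*Classical solutions.* Suppose that the initial edges come from a finite-energy polygon whose transverse coordinates $r_n^{\rm in}$ are square summable. Put $R_n=r_n+r_{n+1}$ and

$$h_n=\tfrac12\varrho z_n|R_n|^2-\tfrac16\varrho^3(1-z_n)^2(2+z_n).$$

For the smooth solutions (3.3) we have $|\dot r_{n+1}|^2-|\dot r_n|^2=\varrho z_nR_n\cdot\dot R_n$. Combining this with (2.2) and $|R_n|^2=2|r_n|^2+2|r_{n+1}|^2-\varrho^2(1-z_n^2)$ gives

$$\dot h_n=\bigl(|\dot r_{n+1}|^2-|r_{n+1}|^4\bigr)-\bigl(|\dot r_n|^2-|r_n|^4\bigr).$$

By (D1), each $r_n^{[K]}$ lies in $H^1(\mathbb R_+)$, and $h_n$ tends to $0$ or to $-\frac23\varrho^3$. The second case occurs for at most $E/2\varrho$ indices. Therefore $g=r_0^{[K]}$ satisfies

$$\int_0^\infty\bigl(|\dot g|^2-|g|^4\bigr)dt\le\frac\varrho2\sum_{0\le n<K}|R_n^{[K]}(0)|^2+\frac{\varrho^2}3E .$$

Here $r_n^{[K]}(0)=r_n^{\rm in}-r_K^{\rm in}$. Along a subsequence with $K|r_K^{\rm in}|^2\to0$, the right side is bounded. Since $\int|g|^4\le2\|g\|_2^3\|\dot g\|_2$, this subsequence is bounded in $H^1(\mathbb R_+)$.

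It follows that $r_0\in H^1(\mathbb R_+)$ and $r_0(0+)=r_0^{\rm in}$. By reflection, $r_0\in H^1(\mathbb R)$. All $r_n$ are then continuous, and all $v_n$ are $C^1$.

We have arrived at the main result.

**Theorem 2.** *Let $\rho_n\equiv\varrho$. The finite-energy states without folds form an open dense invariant set. The map $\mathcal T$ is a homeomorphism of this set onto the open dense subset $\mathcal G$ of $L^2(\mathbb R;\mathbb C^N)$. If $f=\mathcal T(s(0))$, then*

$$\mathcal T(s(t))=f(t+\cdot),\qquad E=\int_{\mathbb R}|f|^2d\tau,\qquad E_0(t)=\int_t^\infty|f|^2d\tau .$$

*The inverse of $\mathcal T$ is given by the Darboux chains of $f(t)$ and $-f(-t)$, $t>0$. For any finite-energy initial polygon with $(r_n^{\rm in})\in\ell^2$, the solution is classical and satisfies $r_n(0)=r_n^{\rm in}$.*

This also describes the solutions with folds. Deleting the two edges of a fold leaves a solution whose energy is smaller by $2\varrho$, so finitely many deletions remove all folds. Each deleted pair is recovered by solving (3.1) at its base vertex.

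### 4.3 Soliton solutions

Keep $\rho_n\equiv\varrho$ and take the seed $X_n=n\varrho e$. For $f=0$ and $\rho=\mu$, equation (3.1) becomes $\dot y=\mu y$ in the coordinate $y=w/(1+z)$. The DT (3.5) gives the one-soliton solution

$$q_n=n\varrho+\mu\frac{1-|y_n|^2}{1+|y_n|^2},\qquad r_n=\frac{2\mu\,y_n}{1+|y_n|^2},\qquad y_n=\Bigl(\frac{\mu+\varrho}{\mu-\varrho}\Bigr)^ne^{\mu t}\,y_*, \tag{4.5}$$

with $0\ne y_*\in\mathbb C^N$. For $N=1$ and $y_*=-1$ this is the solution of [7] with $\lambda_1=-i\mu$.

Fix positive numbers $\kappa_1,\kappa_2,\dots$ different from $\varrho$, with repetitions allowed. A *$K$-soliton solution* is the result of applying (3.5) to the seed $K$ times, with $\mu=\kappa_1,\dots,\kappa_K$ in any order.

Every such solution has $s_n\to e$ as $t\to\infty$. Indeed, in the notation following (3.5), $\xi\to\pm\mu e$ by (D1). If $v\to\varrho e$, then $u\to(\varrho\pm\mu)e$, and the new edge $u-\xi$ again tends to $\varrho e$. On $n\ge0$, $t\ge0$, a $K$-soliton solution is therefore the Darboux chain of its $r_0$.

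Suppose first that

$$\sum_j\frac{\kappa_j}{1+\kappa_j^2}=\infty. \tag{4.6}$$

Take a finite-energy solution without folds, and let $f=r_0|_{\mathbb R_+}$. Apply (4.4) to an auxiliary lattice with edge lengths $\kappa_1,\kappa_2,\dots$. It gives potentials $f_K\to f$ in $L^2(\mathbb R_+)$, where $f_K$ arises from $0$ by Darboux steps with parameters $\kappa_K,\dots,\kappa_1$. Extending each step by (3.5), we obtain a $K$-soliton solution $(\widehat s_n^{\,K},\widehat r_n^{\,K})$ with $\widehat r_0^{\,K}=f_K$.

At time $t\ge0$ the two states on $n\ge0$ are $\mathcal D(f_K(t+\cdot))$ and $\mathcal D(f(t+\cdot))$. The translates $f(t+\cdot)$, together with $0$, form a compact subset of $L^2(\mathbb R_+)$. Continuity of $\mathcal D$ therefore gives

$$\int_0^\infty|\widehat r_0^{\,K}-r_0|^2dt+\sup_{t\ge0}\sum_{n\ge0}|\widehat s_n^{\,K}(t)-s_n(t)|^2\longrightarrow0 . \tag{4.7}$$

Suppose next that the series in (4.6) converges. Let $f_K$ be the value at $n=0$ of any $K$-soliton solution, and put $B_K=\prod_{j\le K}\beta_{\kappa_j}$. By (3.2), $J^{f_K}(0,\kappa)$ is rational in $\kappa$, and $B_K^{-2}J^{f_K}(0,\kappa)$ has no poles in the closed left half-plane or at infinity. By (J1) and the maximum principle,

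$$|J^{f_K}(0,\kappa)|\le\sqrt2\,\max(1,|B_K(\kappa)|^2).$$

We have $|\beta_{\kappa_j}|^2=1-4\kappa_j\operatorname{Re}\kappa/|\kappa+\kappa_j|^2$. So the right side is locally bounded, uniformly in $K$, on the connected open set $U=\mathbb C\setminus\{0,-\kappa_1,-\kappa_2,\dots\}$. If $f_K\to f$ in $L^2(\mathbb R_+)$, then (J2) and Montel's theorem show that $J^f(0,\cdot)$ continues analytically to $U$.

Now take the solution (4.5) with $\mu$ different from all the $\kappa_j$. It has finite energy and no folds. By (3.2), its Jost vector at $n=0$ is $\beta_\mu\mathcal L(\mu\sigma)\nu_+$. The coefficient of $(1,\sigma)$ in this vector is $\frac12(1+\sigma^0)\beta_\mu^2$, which has a pole at $-\mu\in U$. So this solution cannot be approximated.

This proves the following nonlinear analogue of Müntz's theorem [17].

**Theorem 3.** *The $K$-soliton solutions with parameters $\kappa_1,\dots,\kappa_K$ approximate every finite-energy solution without folds, in the sense of (4.7), if and only if (4.6) holds.*

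By translation, the same is true on every quadrant $n\ge n_0$, $t\ge t_0$.

### 4.4 Continuum limit

In (1.1) the length of $s=(\partial_xq)e+\partial_xr=ze+w$ is independent of $t$. We take $x$ to be arclength, so that the system reads

$$\partial_ts=2\Omega(r)s,\qquad r(x,t)=r(0,t)+\int_0^xw(x',t)\,dx',\qquad |s|=1. \tag{4.8}$$

A finite-energy solution has $s$ measurable and $r(0,\cdot)\in L^2_{\rm loc}$. It satisfies the first equation in integrated form for almost every $x$, and $E(t)=\int(1-z)\,dx$ is finite for every $t$. By Fubini's theorem,

$$\Bigl[\int_{x_1}^{x_2}(1-z)\,dx\Bigr]_{t_1}^{t_2}=\int_{t_1}^{t_2}\bigl(|r(x_2,t)|^2-|r(x_1,t)|^2\bigr)dt. \tag{4.9}$$

Let $s^{\rm in}$ be a unit vector field with $s^{\rm in}-e\in L^2(\mathbb R)$. Consider partitions $(x_n)$ of $\mathbb R$, indexed by $k$, with $x_0=0$, $x_{n+1}-x_n=\rho_n$ and $\sup_n\rho_n\to0$. They satisfy (1.4) for large $k$.

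We represent a lattice solution by the step function $s^k=s_n$ on $[x_n,x_{n+1})$ and by the piecewise linear interpolant $r^k$ of the $r_n$. Assume that

$$\|s^k(\cdot,0)-s^{\rm in}\|_{L^2}\to0. \tag{4.10}$$

Such data always exist: on each cell take a unit vector nearest to the mean of $s^{\rm in}$.

*Existence of a limit.* By (4.2), $r^k(x,\cdot)$ is bounded in $L^2(\mathbb R)$. Also $|\partial_xr^k|\le1$. Along a subsequence, $r^k(x,\cdot)\rightharpoonup r(x,\cdot)$ for rational $x$, hence for all $x$, and $s^k(x,0)\to s^{\rm in}(x)$ for almost every $x$.

On the $n$-th cell, $|r_n+r_{n+1}-2r^k|\le\rho_n$. So (D3) shows that, for almost every $x$, $s^k(x,\cdot)$ converges locally uniformly to the solution of $\partial_ts=2\Omega(r)s$. Dominated convergence gives the second equation in (4.8). The limit is a global solution with $E(t)\le E(0)$ and $r(x,\cdot)\in L^2(\mathbb R)$.

*Uniqueness.* Take a finite-energy solution on $[0,T]$, and continue it beyond $T$ by the solution just constructed. By (4.9), the functions $r(x,\cdot)$, $x\ge0$, are bounded in $L^2(\mathbb R_+)$. For $\kappa>0$, let

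$$\partial_xY=\mathcal UY,\qquad \mathcal U=-\tfrac2\kappa\Gamma(s),\qquad Y(0,t)=I .$$

The map $t\mapsto\mathcal U(\cdot,t)$ is the integral of a locally integrable function with values in $L^1(0,x)$. So $Y$ is absolutely continuous in $t$, and its equation may be differentiated for almost every $t$.

By (2.6) and (4.8), $\partial_t\mathcal U-\partial_x\mathcal M+[\mathcal U,\mathcal M]=0$. Hence the matrix

$$\partial_tY-\mathcal M(r(x,t))Y+Y\mathcal M(r(0,t))$$

solves the same equation in $x$ as $Y$. It vanishes at $x=0$, and so everywhere.

Thus $\psi=e^{-\kappa t}YJ^{r(0,\cdot)}$ solves (2.7) with potential $r(x,\cdot)$. It decays as $t\to\infty$, since $\|Y\|\le e^{2x/\kappa}$. By (J3) and (J2), for large $\kappa$ and all $x\ge0$,

$$\psi(x,0)=\alpha(x)\,(1,\sigma(x)),\qquad |\sigma-e|\le\tfrac12 .$$

Now $\partial_x\alpha=-\frac2\kappa(s^{\rm in}\cdot\sigma)\alpha$ and $\int_0^xs^{\rm in}\cdot\sigma\,dx'\ge\frac x2-E(0)$. So $\psi(x,0)\to0$ as $x\to\infty$.

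For two solutions with the same data, $\langle\psi(x,0),\psi'(x,0)\rangle$ is independent of $x$, and is therefore zero. By (J4), $r(0,\cdot)=r'(0,\cdot)$. The same argument works at any base point $x$ and, by reflection, backward in time. So $r=r'$ and $s=s'$. As in section 4.1, uniqueness implies that $E$ is conserved.

*Strong convergence.* Let $t_k\to t$. Along the subsequences above, $s^k(\cdot,t_k)\to s(\cdot,t)$ almost everywhere. The $L^2$ norms of $s^k(\cdot,t_k)-e$ converge to that of $s(\cdot,t)-e$, by (4.10) and conservation of energy in both systems. Hence the convergence holds in $L^2$. By uniqueness it holds for the whole sequence.

Finally, for $t>0$ consider

$$\int_x^\infty\bigl(z(x',t)-z(x',0)\bigr)dx'-\int_0^t|r(x,\tau)|^2d\tau .$$

By (4.9) this is independent of $x$. It is nonnegative at $x=0$, by (4.2) and weak lower semicontinuity. Letting $x\to-\infty$ shows that it is nonpositive. So it vanishes, and $\int_0^t|r^k(0,\tau)|^2d\tau\to\int_0^t|r(0,\tau)|^2d\tau$.

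Hence $r^k(0,\cdot)$ converges strongly in $L^2(0,t)$, and negative times follow by reflection. Integrating $w^k-w$ in $x$ extends this to every $x$. We have proved the last result.

**Theorem 4.** *For every $N$ and every unit vector field with $s^{\rm in}-e\in L^2(\mathbb R)$, the CD system (4.8) has a unique global finite-energy solution, and its energy is conserved. For any lattice data satisfying (4.10), and for all $T>0$ and $x\in\mathbb R$,*

$$\sup_{|t|\le T}\|s^k(\cdot,t)-s(\cdot,t)\|_{L^2(\mathbb R)}+\|r^k(x,\cdot)-r(x,\cdot)\|_{L^2(-T,T)}\longrightarrow0 .$$

## 5. Concluding remarks

Iterated infinitely often, the DT of the multi-component sdCD system produces all of its finite-energy solutions, provided that the edge lengths satisfy (1.4). On a uniform lattice, the solutions without folds are parametrized by one square integrable function of time, on which the flow acts by translation. The continuum limit, computed in [7] for solitons, holds throughout the energy space and on nonuniform meshes.

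Three questions are not settled here. Theorem 3 concerns positive $\kappa_j$, that is, imaginary $\lambda_j$, and we have not proved a criterion for complex parameters. Theorem 4 gives no rate of convergence. Theorem 2 shows that the energy of a solution without folds leaves every right half-lattice as $t\to\infty$, but it does not describe how this energy divides into solitons and radiation.

## References

[1] K. Konno and H. Oono, J. Phys. Soc. Jpn. 63 (1994) 377.

[2] H. Kakuhata and K. Konno, J. Phys. Soc. Jpn. 65 (1996) 340.

[3] Y. Matsuno, A novel multi-component generalization of the short pulse equation and its multisoliton solutions, J. Math. Phys. 52 (2011).

[4] A. Hori, Y. Tanaka, K. Maruno, Y. Ohta and B.-F. Feng, Integrable full discretization of the multi-component short pulse equation, arXiv:2607.04756.

[5] D. Pelinovsky and A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, arXiv:0809.5052.

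[6] I. Karpenko, The sine Gordon equation in light-cone coordinates on the half lines revisited: a Riemann–Hilbert approach, arXiv:2606.24704.

[7] H. W. A. Riaz and M. ul Hassan, Integrable semi-discretization of complex and multi-component coupled dispersionless systems and their solutions, arXiv:1901.05185.

[8] B.-F. Feng, K. Maruno and Y. Ohta, Integrable semi-discretization of a multi-component short pulse equation, arXiv:1504.00878.

[9] B.-F. Feng, L. Ling and Z. Zhu, A focusing and defocusing semi-discrete complex short pulse equation and its various soliton solutions, arXiv:1901.02388.

[10] A. Hori, K. Maruno, Y. Ohta and B.-F. Feng, Integrable self-adaptive moving mesh schemes for multi-component short pulse type equations under periodic and one-end Dirichlet boundary conditions, arXiv:2507.03880.

[11] D. Levi and R. Benguria, Bäcklund transformations and nonlinear differential difference equations, Proc. Natl. Acad. Sci. USA 77 (1980) 5025.

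[12] A. V. Mikhailov, G. Papamikos and J. P. Wang, Darboux transformation for the vector sine-Gordon equation and integrable equations on a sphere, arXiv:1507.07248.

[13] C. Bennewitz, A proof of the local Borg–Marchenko theorem, Commun. Math. Phys. 218 (2001) 131.

[14] B. Fritzsche, B. Kirstein, I. Ya. Roitberg and A. L. Sakhnovich, Skew-self-adjoint Dirac systems with a rectangular matrix potential: Weyl theory, direct and inverse problems, arXiv:1112.1325.

[15] T. Tao and C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.

[16] V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What Is Integrability?*, Springer, 1991.

[17] J. M. Almira, Müntz type theorems I, arXiv:0710.3570.
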